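# Semiclassical quantization with quadratically many periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutzwiller's trace formula, truncated at action $s_{\max}$, contains exponentially many periodic orbits, and grouping them into near action-degenerate bunches only lowers the growth rate. We prove that for an analytic hyperbolic system with two degrees of freedom and a finite grammar, $O(s_{\max}^2)$ orbits suffice. The actions of an explicit list of $N$ orbits determine the action and stability exponent of every periodic orbit with an error $O(e^{-c\sqrt N})$ per symbol. The semiclassical resonances converge at the same rate. Reconstruction and summation take polynomial time, and the power of $N$ in the exponent is optimal. The results apply to disk scatterers and to ternary-coded hyperbolic sets of the diamagnetic hydrogen atom, whose existence we prove at high scaled energy.

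## I. Introduction

The trace formula [1] builds the spectrum of a chaotic system from its periodic orbits. Cycle expansions [2] and harmonic inversion [3] extract resonances from the divergent sum, but their classical input grows exponentially with the longest period retained.

Gehrke, Main, and Wunner [4] reduced this input for the hydrogen atom in a magnetic field. Orbits that differ by reconnections at self-encounters have almost equal actions [5], and replacing each such bunch by one or two representatives saved up to a factor of 20. The number of bunches still grows exponentially, and the error was assessed only numerically. The extension to disk scatterers was left open.

Several other results bear on the redundancy of orbit data. Gutzwiller modeled the actions of the anisotropic Kepler problem by a fitted spin chain [6]. Gutkin and Osipov counted bunches on de Bruijn graphs [7]. Li and Tomsovic expressed actions through phase-space areas and obtained an algebraically growing input at a tolerance fixed in advance [8]. A fixed tolerance, however, does not bound the error of a sum whose absolute size grows exponentially. Finite Livšic-type theorems control long orbits by those below a length cutoff [9]. For analytic systems, cycle expansions of order $L$ have error bounds $\exp(-cL^{1+1/d})$ with $d\ge1$ [10]. In terms of the number $N$ of orbits this is at best $\exp[-c(\log N)^2]$. Bogomolny's transfer operator [11] has polynomial size, but needs the Poincaré map itself and reproduces the trace formula only in stationary-phase approximation.

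Here we obtain the error $\exp(-c\sqrt N)$ from periodic-orbit actions alone. The periodic-orbit signal up to $s_{\max}$, at resolution $1/W$ and accuracy $\varepsilon$, then requires

$$N=O\big([s_{\max}+\log(W/\varepsilon)]^2\big) \tag{1}$$

orbits. A bunch approximation assigns one number to each local symbol pattern. We assign an analytic function and read off its Taylor coefficients from a two-parameter family of orbits.

The closest work is on inverse problems for billiards. Bálint, De Simoi, Kaloshin, and Leguil recovered stability exponents from infinite sequences of orbit lengths, and the last three authors recovered normal forms [12]. Osterman recovered the dynamics near one homoclinic orbit from an infinite two-parameter family [13]. We adopt their idea of probing normal forms and gluing maps with long orbits. What is new is the reconstruction on the whole hyperbolic set from finitely many inexact data, at the optimal rate. All results are analytical, and no numerical computations are reported.

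Section II describes the systems. Section III introduces the reference orbits and derives exact formulas for their actions. Section IV contains the reconstruction, the summation, and the lower bound, and Sec. V concludes.

## II. Classical dynamics and symbolic code

### A. Setting

Let $F$ be the Poincaré map at fixed scaled energy, $\vartheta=p\,dq$ the canonical one-form of the section, and $S>0$ the action between consecutive crossings, so that $F^*\vartheta-\vartheta=dS$. We consider a compact invariant set $\Omega$ with the following property.

**(H)** $F$ and $S$ are real analytic near $\Omega$, the set $\Omega$ is uniformly hyperbolic, and $F|_\Omega$ is topologically conjugate to an irreducible subshift of finite type with positive entropy.

After recoding, the grammar restricts only pairs of adjacent symbols. Points whose codes agree at all positions $|t|\le n$ are within $Ce^{-cn}$ of each other. Points whose codes differ there are separated by a positive distance depending only on $n$. Throughout, $c$ and $C$ are positive constants that may depend on the system.

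A closed word $p$ of length $L$ labels a periodic orbit with action $s_p=s(p)$ and expanding eigenvalue $\Lambda_p$. Property (H) is known for three or more disks satisfying the no-eclipse condition [14].

### B. The diamagnetic hydrogen atom

We take $L_z=0$ and scaled energy $\tilde E$. In the ternary code [4,15], the symbols $\mu$ and $\nu$ denote a crossing of the field axis at $z>0$ and $z<0$, and $0$ denotes backscattering at the nucleus. Long runs of $\mu$ or $\nu$ lead to marginal stability, so we bound their length.

**Proposition 1.** For every $R\ge1$ and all sufficiently large $\tilde E$ there is a set $\Omega_R$ satisfying (H). Its orbits correspond one-to-one to the sequences in $\{\mu,\nu,0\}$ with no run of $\mu$ or of $\nu$ longer than $R$.

*Proof.* Rescale lengths by $\sqrt{8\tilde E}$ and momenta by $\sqrt{2\tilde E}$. The energy shell becomes

$$\tfrac12(p_\rho^2+p_z^2+\rho^2)-\epsilon/r=\tfrac12,\qquad \epsilon=(32\tilde E^3)^{-1/2}.$$

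Use the section $p_\rho=0$, $|\rho|\approx1$, identifying $\pm\rho$. Put $z=\sqrt\epsilon\,\zeta$ and take the coordinates $a=\zeta-\frac\pi2\dot\zeta$ and $b=\zeta+\frac\pi2\dot\zeta$. Primes denote the next intersection.

*Axis crossings.* The equations of motion are $\ddot\rho+\rho=-\epsilon\rho/r^3$ and $\ddot\zeta=-\epsilon\zeta/r^3$, with $r^2=\rho^2+\epsilon\zeta^2$. Start at $t=-\pi/2$ with $(a,b)$ in a small complex neighborhood of a real point with $b\ne0$. Fix $\delta$ small and $C_0$ large. For small $\epsilon$, as long as $t\le2$ and

$$|\rho+\sin t|\le\delta(|t|+\sqrt\epsilon),\qquad|\zeta-b|\le\delta+C_0|t|,$$

we have $\operatorname{Re}r^2\ge c(t^2+\epsilon)$. The two forces are then bounded by $C\epsilon/(t^2+\epsilon)$ and $C\epsilon(1+C_0|t|)/(t^2+\epsilon)^{3/2}$. Integrating twice gives

$$|\rho+\sin t|\le C(\epsilon|\log\epsilon|+\sqrt\epsilon\,|t|),\qquad |\zeta-b|\le C|t|+o(1),$$

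with $C$ independent of $C_0$. The assumed bounds therefore persist.

Substituting $t=\sqrt\epsilon\,u$, dominated convergence shows that the force on $\zeta$ tends to a kick $-\int b\,(u^2+b^2)^{-3/2}du=-2/b$ at $t=0$. The limit map is

$$a'=b,\qquad b'=2b-a-2\pi/b,$$

a rescaling of the Hénon–Devaney map [16]. Convergence on complex neighborhoods implies $C^1$ convergence.

*Backscattering.* We use a lemma of Bolotin and MacKay [17]. Let $P,P'$ lie on a small circle around a Coulomb center of strength $\epsilon$. Suppose the unperturbed orbits from $P$ into the center and from the center to $P'$ have velocities there whose difference is bounded away from zero. Then a regularized orbit joins $P$ to $P'$. Its action is the sum of the two unperturbed actions, plus a term independent of $P,P'$, plus $O(\epsilon)$ in $C^2$.

The end momenta of this orbit thus differ from those of the collision orbits by $O(\epsilon)$ in $C^1$. Outside the circle the perturbation is regular. At $\epsilon=0$ the incoming and outgoing collision orbits form the lines $b=0$ and $a'=0$. After the scaling by $\sqrt\epsilon$, both $b$ and $a'$ are therefore $O(\sqrt\epsilon)$ in $C^1$ as functions of $(a,b')$ on compact sets.

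*Coding.* For each symbol $\sigma$, it follows that $b$ and $a'$, regarded as functions of $(a,b')$, both converge in $C^1$ on compact sets to $\chi_\sigma(a+b')$, where

$$\chi_{\mu,\nu}(u)=\tfrac14\big(u\pm\sqrt{u^2+16\pi}\big),\qquad\chi_0=0 .$$

The limiting orbit equations are $b_t=\chi_{\sigma_t}(b_{t-1}+b_{t+1})$. Since $0\le\chi_\sigma'<\frac12$, they are contracting on every bounded set of sequences.

On a run of $\mu$ at positions $1,\dots,n$, impose $0\le b_t\le\beta_t=\sqrt\pi\,t(n+1-t)$. Impose the mirror condition on runs of $\nu$, and $b_t=0$ at zeros. This set is invariant, because $\chi_\sigma$ is monotone and $2\beta_t-\beta_{t-1}-\beta_{t+1}=2\sqrt\pi\ge2\pi/\beta_t$. Each admissible code thus has a solution, bounded in terms of $R$.

By contraction, these solutions persist for small $\epsilon$, uniformly and continuously in the code. The three symbols give disjoint ranges of $b_t$, so the coding is a homeomorphism. Tangent vectors satisfy

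$$\max(|\delta b|,|\delta a'|)\le\theta\max(|\delta a|,|\delta b'|),\qquad\theta<1 .$$

Hence the cone $|\delta a|\le|\delta b|$ is strictly invariant and expanded under $F$, and so is the complementary cone under $F^{-1}$. This proves hyperbolicity. Analyticity follows from that of the regularized flow. ∎

### C. Normal-form coordinates

We need Moser's normal form on a domain whose size does not depend on the orbit. Nonstationary versions are due to DeLatte [18]. We include a proof of the form used here.

**Lemma 1.** Along every orbit $(z_t)$ in $\Omega$ there are real canonical charts $(x,y)$ centered at $z_t$ in which $F$ reads

$$(x,y)\mapsto\big(x\,m_t(I),\;y/m_t(I)\big),\qquad I=xy,$$

with $c\le|m_t|\le1-c$. The charts and their inverses are holomorphic and bounded on neighborhoods of uniform size. They are periodic if the orbit is.

*Proof.* Take unit stable vectors in a continuous adapted norm, complete them by unstable vectors to canonical frames, and magnify by $1/r_0$. Then

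$$F_t=(\lambda_tx+\mathcal X_t,\;\lambda_t^{-1}y+\mathcal Y_t),\qquad c\le|\lambda_t|\le\lambda_*<1,$$

where the nonlinear terms are $O(r_0)$ on the bidisk of radius 10.

Sequences of power series form a Banach algebra under the norm $\|h\|=\sum_{i,j}(1+|i-j|)\sup_t|h_{t,ij}|$. Let $h^{(n)}$ collect the monomials $x^iy^j$ with $i-j=n$. We seek $\Phi_t=(x+\phi_t,y+\psi_t)$, with $\phi,\psi$ of order at least two, such that $F_t\Phi_t=\Phi_{t+1}N_t$, where $N_t$ is the normal form.

Evaluate $\mathcal X_t,\mathcal Y_t$ at $\Phi_t$, set $\phi^{(1)}=0$, and solve

$$\begin{aligned}
m_t&=\lambda_t+\mathcal X_t^{(1)}/x,\\
\phi_t^{(n)}&=\lambda_t^{-1}\big(m_t^n\phi_{t+1}^{(n)}-\mathcal X_t^{(n)}\big)&&(n\ge2),\\
\phi_{t+1}^{(n)}&=m_t^{|n|}\big(\lambda_t\phi_t^{(n)}+\mathcal X_t^{(n)}\big)&&(n\le0),\\
\psi_t^{(n)}&=\lambda_t\big(m_t^n\psi_{t+1}^{(n)}-\mathcal Y_t^{(n)}\big)&&(n\ge0),\\
\psi_{t+1}^{(n)}&=m_t^{|n|}\big(\lambda_t^{-1}\psi_t^{(n)}+\mathcal Y_t^{(n)}\big)&&(n\le-2),\\
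\psi_t^{(-1)}&=-x^{-1}\textstyle\sum_{n\ne1}n\,\phi_t^{(n)}\psi_t^{(-n)} .
\end{aligned}$$

The right side is a bounded holomorphic function of $(\phi,\psi,m-\lambda)$ on a fixed small ball, since $\|m\|<1$ there. Without $\mathcal X,\mathcal Y$ it vanishes at the origin, and its derivative there has norm at most $\lambda_*$. For small $r_0$, chosen independently of the orbit, it therefore has a unique small fixed point. Uniqueness gives reality and periodicity.

The first five equations say that $F_t\Phi_t-\Phi_{t+1}N_t=(0,e_t)$ with $e_t=e_t^{(-1)}$. For a map with components $(X,Y)$, the integral $(2\pi\mathrm i)^{-1}\oint Y\,dX$ over the loop $(xe^{\mathrm i\varphi},ye^{-\mathrm i\varphi})$ equals $\sum_n nX^{(n)}Y^{(-n)}$. The last equation makes this equal to $I$ for $\Phi_t$. It is then also $I$ for $\Phi_{t+1}N_t$ and, by area preservation, for $F_t\Phi_t$. Subtracting gives $m_txe_t=0$, so $e_t=0$.

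The Jacobians $J_t=\det D\Phi_t$ obey $J_t^{(n)}=m_t^nJ_{t+1}^{(n)}$. Boundedness in $t$ forces $J_t^{(n)}=0$ for $n\ne0$. By Stokes' theorem $J_t^{(0)}$ is the $I$-derivative of the loop integral, so $J_t=1$. Finally, $\Phi_t$ is close to the identity and hence invertible on a smaller uniform bidisk. ∎

## III. From periodic-orbit bunches to generating functions

### A. Reference orbits

Fix a closed word $o$ and integers $k\gg\ell\gg1$, to be specified in Sec. III B. A *window* is an admissible block $a_{-k}\dots a_{-1}.a_0\dots a_{k-1}$. An *edge* $e$ is an admissible block $a_{-k}\dots a_k$ with central symbol $a_e=a_0$. It leads from the window $\alpha$ of its first $2k$ symbols to the window $\beta$ of its last $2k$. Periodic orbits are closed paths in this finite graph, and those that use every edge equally often form a bunch in the sense of Ref. [7].

For each $\alpha$ choose a closed word $p_\alpha$ such that the point $z_\alpha=p_\alpha^\infty.p_\alpha^\infty$ has window $\alpha$. Choose entry and exit words $p_\alpha^\mp$ such that

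$$z_\alpha^-=o^\infty p_\alpha^-.\,p_\alpha^\infty,\qquad z_\alpha^+=p_\alpha^\infty.\,p_\alpha^+o^\infty$$

are admissible. We require their codes to deviate from that of $z_\alpha$ for the first time between $\ell$ and $\ell+q+2$ symbols from the dot, where $q$ is the size of the alphabet. This is possible because an irreducible graph that is not a single cycle branches within $q$ steps along any path, in either direction.

For an order $K$ put $M=C_1K^2$ and $M'=C_2K^3$, with large even integers $C_2\gg C_1$. The *reference orbits* are $o$ and

$$\begin{aligned}
&o^{M'}p_\alpha^-\,p_\alpha^{M+i}\,p_\alpha^+,&&0\le i\le2K+1,\\
&o^{M'}p_\alpha^-\,p_\alpha^{M+i}\,a_e\,p_\beta^{M+j}\,p_\beta^+,&&0\le i,j\le K,
\end{aligned}\tag{2}$$

for all windows and edges. Since $k$ does not grow with $K$, there are $O(K^2)$ of them.

### B. Generating functions

Use the chart of Lemma 1 at $z_\alpha$. One traversal of $p_\alpha$ acts as $(xm_\alpha(I),y/m_\alpha(I))$, and we write $\lambda_\alpha=m_\alpha(0)$. Choose $\ell$ so large that agreement of $\ell-1$ symbols on each side places a point well inside a chart.

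Then $z_\alpha^-=(x_\alpha,0)$, where $|x_\alpha|$ is bounded below in terms of $\ell$ alone. By Lemma 1 the local unstable curve of $z_\alpha^-$ is uniformly analytic, and it is uniformly transverse to the $x$ axis. It can therefore be written as $x=\omega_\alpha c_\alpha(I)$ on an $I$-disk whose radius is independent of $k$. Here $\omega_\alpha$ is a rational number with $|x_\alpha/\omega_\alpha-1|<1/k$.

The change of coordinates $(x,y)\mapsto(x/c_\alpha(I),yc_\alpha(I))$ is canonical and commutes with the normal form. In the new coordinates, used from now on, the unstable curve of $z_\alpha^-$ and the stable curve of $z_\alpha^+$ are

$$x=\omega_\alpha\qquad\text{and}\qquad y=\kappa_\alpha(I)/\omega_\alpha, \tag{3}$$

with $\kappa_\alpha$ analytic and $\kappa_\alpha(0)\ne0$. The new charts still have radii and bounds independent of $k$.

Write $\vartheta=x\,dy+dh_\alpha$. For an edge $e$, let $F$ take $(x,y)$ in chart $\alpha$ to $(x',y')$ in chart $\beta$, and define

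$$G_e(x,y')=S+xy+h_\alpha-h_\beta\circ F .$$

Then $dG_e=y\,dx+x'dy'$. We denote partial derivatives of $G=G_e$ by subscripts 1 and 2.

As $k\to\infty$, the distance from $F(z_\alpha)$ to $z_\beta$ tends to zero. By continuity of the hyperbolic splitting, $DF(z_\alpha)$ approaches a diagonal matrix whose first entry has modulus in $[c,\lambda_*]$. The implicit function theorem thus defines $G_e$ on a bidisk independent of $k$, with uniformly bounded derivatives. Moreover $G_1,G_2,G_{11},G_{22}$ tend to zero at the origin.

Fix $\theta\in(\lambda_*,1)$ and put $\eta_0=(1-\theta)/4$. Choose first $r_1$ small and then $k$ large, so that all $G_e$ are holomorphic on the closed bidisk of radius $8r_1$ and satisfy there

$$c<|G_{12}|<\theta,\qquad|G_{11}|,|G_{22}|<\eta_0,\qquad|G_1(0)|,|G_2(0)|<\eta_0r_1. \tag{4}$$

We also require that points of $\Omega$ with window $\alpha$ have $|x|,|y|<r_1$. From here on $k$ is fixed, and constants may depend on it.

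The periodic orbit along a closed path $(e_t)$ solves

$$y_t=G_1,\qquad x_{t+1}=G_2,\qquad v_{t+1}=G_{22}+G_{12}\,g_tv_t,\qquad g_t=\frac{G_{12}}{1-G_{11}v_t}, \tag{5}$$

with $G=G_{e_t}$ evaluated at $(x_t,y_{t+1})$. The last two equations are the linearization of the first two along the direction $\delta x_t=v_t\,\delta y_t$, for which $\delta y_t=g_t\,\delta y_{t+1}$.

By (4), the equations for $(x_t,y_t)$ are a contraction on $|x_t|,|y_t|\le r_1$. The equation for $v_t$ is then a contraction on $|v_t|\le1$, with derivative $g_t^2$. Both map these sets into their interiors, uniformly in the path. The unique solution gives the exact formulas

$$s_p=\sum_t\big[G_{e_t}(x_t,y_{t+1})-x_ty_t\big],\qquad\Lambda_p^{-1}=\prod_tg_t . \tag{6}$$

Keeping only the constants $G_e(0,0)$ makes all members of a bunch degenerate. The higher Taylor coefficients describe the splitting within all bunches at once.

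### C. Actions of the reference orbits

Define $f(u)=\lim_{n\to\infty}[s(o^nu)-n\,s(o)]$. This is the action of the homoclinic orbit $o^\infty uo^\infty$, with $s(o)$ subtracted for each copy of $o$. To estimate the convergence, cut the periodic orbit in the middle of $o^n$. Its distances from the homoclinic orbit then sum geometrically, so the error is $O(e^{-cn})$ uniformly in $u$. The orbits (2) therefore supply

$$f_n=f(p_\alpha^-p_\alpha^np_\alpha^+),\qquad f_{nn'}=f(p_\alpha^-p_\alpha^na_ep_\beta^{n'}p_\beta^+)$$

with errors $O(e^{-cM'})$.

Let $A_\alpha'=\log|m_\alpha|$ with $A_\alpha(0)=s(p_\alpha)$, and let $B_\alpha'=\log|\kappa_\alpha|$. Both are continued analytically from real $I$. Put $\tilde A=A-IA'$ and $\tilde B=B-IB'$. There are three kinds of contributions.

1. The action accumulated before the entry curve in (3) has differential $\vartheta=dI+dh_\alpha$ along that curve. We fix the free constant in $h_\alpha$ so that this action is $I+h_\alpha$.
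2. For one traversal of $p_\alpha$ we have $x'dy'-x\,dy=-I\,d\log|m_\alpha|$. Its action is therefore $\tilde A_\alpha(I)$ plus the change of $h_\alpha$.
3. The action accumulated after the exit curve has differential $-\vartheta=-I\,d\log|\kappa_\alpha|-dh_\alpha$. It equals $\tilde B_\alpha(I)-h_\alpha$, which defines $B_\alpha(0)$.

Between entry and exit the orbit stays in the charts of Lemma 1, by the choice of $\ell$. The terms $h$ cancel, and we obtain

$$f_n=I+n\tilde A_\alpha(I)+\tilde B_\alpha(I),\qquad I=\kappa_\alpha(I)\,m_\alpha(I)^n . \tag{7}$$

In the second family the entry term $I$ cancels the term $-xy$ of the step $e$. Thus

$$\begin{gathered}
f_{nn'}=G_e(x,y')+n\tilde A_\alpha(I)+n'\tilde A_\beta(J)+\tilde B_\beta(J),\\
x=\omega_\alpha m_\alpha(I)^n,\qquad y'=\kappa_\beta(J)m_\beta(J)^{n'}/\omega_\beta,\qquad I=xG_1,\qquad J=y'G_2 .
\end{gathered}\tag{8}$$

Closeness of the codes gives $I=O(e^{-cn})$ and $J=O(e^{-cn'})$. Equations (7) and (8) improve this to $I=O(|\lambda_\alpha|^n)$ and $J=O(|\lambda_\beta|^{n'})$.

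## IV. Semiclassical quantization with the reference orbits

### A. Reduced data set

**Theorem 1.** Assume (H) and let $K$ be large. Suppose the actions of the $O(K^2)$ reference orbits, whose code lengths are $O(K^3)$, are known to within $e^{-CK^3}$. Then one can compute, in time polynomial in $K$, real polynomials $\hat G_e$ of degree at most $K$ with the following property. For every periodic orbit, of any length $L$, Eqs. (5) and (6) with $\hat G_e$ in place of $G_e$ give

$$|\hat s_p-s_p|+\big|\log(\hat\Lambda_p/\Lambda_p)\big|\le CLe^{-cK}. \tag{9}$$

Besides the actions, the computation uses only the grammar and finitely many rational constants independent of $K$. The same list and constants serve for all sufficiently close analytic systems.

We first prove an inversion lemma. Give power series in one or two variables, or pairs of them, the norm $\|U\|=\sum|\text{coefficient}|\,4^{\text{degree}}$. Let $U^\circ$ be the nonconstant part of $U$, and $U_K$ its truncation to degree $K$ in each variable. Data vectors carry the maximum norm.

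**Lemma 2.** Let $\mathcal D(U)=\mathcal D(0)+VU+\mathcal N(U^\circ)$ with $V$ linear, and let $\Gamma\ge2$. Assume that:

- $\|V\|\le\Gamma$, and the restriction of $V$ to truncated series has an inverse with $\|V^{-1}\|\le\Gamma$;
- $\mathcal N$ is holomorphic and bounded by 1 for $\|U^\circ\|<1/\Gamma$, and vanishes to second order at 0;
- a series $U_*$ and a vector $d$ satisfy $\|U_*^\circ\|\le\Gamma^{-3}/32$, $\|U_*-U_{*K}\|\le\delta$, and $|d-\mathcal D(U_*)|\le\delta$, where $\delta\le\Gamma^{-5}/200$.

Then $O(\log(1/\delta))$ iterations of $\mathcal I(U)=V^{-1}[d-\mathcal D(0)-\mathcal N(U^\circ)]$, started at 0, give a polynomial within $7\Gamma^2\delta$ of $U_{*K}$.

*Proof.* Schwarz's lemma gives $|\mathcal N|\le\Gamma^2\|U^\circ\|^2$. By Cauchy's estimate, $\mathcal N$ has Lipschitz constant at most $1/(2\Gamma)$ on the ball of radius $\Gamma^{-3}/8$. On that ball

$$\|\mathcal I(U)-U_{*K}\|\le\tfrac12\|U^\circ-U_{*K}^\circ\|+3\Gamma^2\delta .$$

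Since $6\Gamma^2\delta<\Gamma^{-3}/32$, the nonconstant parts of the iterates stay in the ball. Iterating the inequality proves the claim. ∎

*Proof of Theorem 1.* Put $\tau=\max_\alpha|\lambda_\alpha|^M$. Constants in $e^{O(K^2)}$ below are independent of $C_1$, because powers of $M$ are absorbed for large $K$. We choose $C_1$ so that $\tau$ is small compared with the reciprocals of these factors. We then choose $C_2$ and the input precision so that all $f_n$ and $f_{nn'}$ have errors below $\min_\alpha|\lambda_\alpha|^{M(K+1)}$.

*Step 1: the functions $A_\alpha$ and $B_\alpha$.* Drop the index $\alpha$. Equation (7) gives

$$f_n=nA(0)+B(0)+\kappa(0)\lambda^n+O(n\lambda^{2n}).$$

With $\Delta$ the forward difference, compute from the data

$$\lambda_0=\Delta^2f_{M+1}/\Delta^2f_M,\qquad I_0=\Delta^2f_M/(1-\lambda_0)^2 .$$

These approximate $\lambda$ and $\kappa(0)\lambda^M$ with relative error $O(M\tau)$. Define

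$$Q(X)=\frac{A(I_0X)}{I_0}-X\log|\lambda_0|,\qquad P(X)=\frac{(MA+B)(I_0X)}{I_0}-X\log|I_0| .$$

The nonconstant parts of $P$ and $Q$ have norm $O(M\tau)$. Their truncation errors are at most $CM(C|I_0|)^K$. With $I=I_0X$, Eq. (7) becomes

$$\frac{f_{M+i}}{I_0}=X(1-\xi)+P(X)+iQ(X),\qquad X=\lambda_0^ie^\xi,\qquad\xi=P'(X)+iQ'(X).$$

For arbitrary $(P,Q)$ with nonconstant part of norm below $c/K$, the equation for $\xi$ is a contraction near 0. It defines a map $\mathcal D$ as in Lemma 2. Because $e^\xi(1-\xi)=1+O(\xi^2)$, the linear part is

$$V(P,Q)_i=P(\lambda_0^i)+iQ(\lambda_0^i),\qquad0\le i\le2K+1 .$$

To invert $V$, note that for any polynomial $H(u)=\sum_{i\le2K+1}H_iu^i$,

$$\sum_iH_iV(P,Q)_i=\sum_j\big[P_jH(\lambda_0^j)+Q_j\lambda_0^jH'(\lambda_0^j)\big].$$

Take for $H$ the Hermite basis polynomials of the nodes $\lambda_0^j$, $0\le j\le K$. The nodes lie in the unit disk and are at least $c|\lambda_0|^K$ apart, so $\|V^{-1}\|\le e^{O(K^2)}$.

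Lemma 2 applies with $\Gamma=e^{O(K^2)}$. It gives polynomials $\hat A,\hat B$ whose $j$th coefficients, $j\le K$, have errors at most $e^{O(K^2)}|I_0|^{K+1-j}\le1$. These polynomials are thus uniformly bounded on a fixed disk. On $|I|\le C\tau$ they and their first derivatives differ from the exact ones by at most $e^{O(K^2)}\tau^K$.

Set $\hat m=\pm e^{\hat A'}$ and $\hat\kappa=\pm e^{\hat B'}$, with the signs of $\lambda_0$ and $I_0$, respectively. Write $\hat\lambda=\hat m(0)$.

*Step 2: the functions $G_e$.* Put

$$x_0=\omega_\alpha\hat\lambda_\alpha^M,\qquad y_0=\hat\kappa_\beta(0)\hat\lambda_\beta^M/\omega_\beta,\qquad U_*(X,Y)=G_e(x_0X,y_0Y).$$

Then $\|U_*^\circ\|=O(\tau)$, and the truncation error is at most $(C\tau)^{K+1}$.

Define $\mathcal D(U)_{ij}$ by Eq. (8), with $n=M+i$, $n'=M+j$, the functions found in Step 1, and $U$ in place of the rescaled $G_e$. The auxiliary equations are

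$$X=\hat\lambda_\alpha^i\Big(\frac{\hat m_\alpha(I)}{\hat\lambda_\alpha}\Big)^{M+i},\qquad Y=\hat\lambda_\beta^j\,\frac{\hat\kappa_\beta(J)}{\hat\kappa_\beta(0)}\Big(\frac{\hat m_\beta(J)}{\hat\lambda_\beta}\Big)^{M+j},$$

together with $I=X\partial_XU$ and $J=Y\partial_YU$. For $\|U^\circ\|<c/M$ they are a contraction in $(I,J)$, with solution $I,J=O(\|U^\circ\|)$.

The functions $\tilde A$ and $\tilde B$ have no linear terms, so the linear part of $\mathcal D$ is

$$(VU)_{ij}=U(\hat\lambda_\alpha^i,\hat\lambda_\beta^j),\qquad0\le i,j\le K .$$

Lagrange interpolation in each variable gives $\|V^{-1}\|\le e^{O(K^2)}$.

The exact $I$ and $J$ are $O(\tau)$. By Step 1 they solve the auxiliary equations for $U_*$ up to $e^{O(K^2)}\tau^K$. By contraction, $\mathcal D(U_*)$ agrees with the data to the same order. Lemma 2 now yields the coefficient of $x^iy'^j$ in $G_e$ with error at most

$$e^{O(K^2)}\,\tau^K|x_0|^{-i}|y_0|^{-j}.$$

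There is a constant $\gamma\in(0,1)$ with $|x_0|,|y_0|\ge\tau^{1/\gamma}$ for all edges. Let $\hat G_e$ consist of the computed terms with $i+j\le\gamma K/2$. Their errors are at most $e^{O(K^2)}\tau^{K/2}$. On the bidisk of radius $4r_1$ the omitted Taylor terms are $O(e^{-cK})$, so there

$$|\hat G_e-G_e|\le Ce^{-cK}. \tag{10}$$

*Step 3: all orbits.* By Cauchy's estimates, (10) also holds for the derivatives up to third order on the bidisk of radius $2r_1$. For large $K$ the polynomials $\hat G_e$ satisfy (4) there. The fixed points of the contractions (5) therefore move by $O(e^{-cK})$, uniformly in the path. So does each $\log|g_t|$, since $|g_t|\ge c$, and the signs of the $g_t$ are unchanged. Summing over $t$ in (6) gives (9).

Every step consists of linear algebra of polynomial size and polynomially many iterations of a contraction, carried out with polynomially many digits. Finally, the coded points and the charts depend continuously on $(F,S)$ in the supremum norm on a complex neighborhood. All choices were governed by strict inequalities, so they remain valid for nearby systems. ∎

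### B. Summation of the trace formula

We assume that the Maslov phase factor $\sigma_p$ is a product of known unimodular factors $\sigma_e$ along the path. This holds for disks and for the index formula of Ref. [4]. With $w$ the inverse effective Planck constant, define

$$T_L(w)=\sum_{p\in\operatorname{Fix}F^L|_\Omega}\frac{\sigma_pe^{\mathrm iws_p}}{\sqrt{|2-\Lambda_p-\Lambda_p^{-1}|}},\qquad Z(w)=\exp\Big[-\sum_{L\ge1}\frac{T_L(w)}L\Big].$$

The series converges for large $\operatorname{Im}w$. Gutzwiller's sum is $\mathrm i\,\partial_w\log Z=\sum_{\rm po}\mathcal A_{\rm po}e^{\mathrm iws_{\rm po}}$, and the semiclassical resonances are the zeros of the continued function $Z$. Harmonic inversion uses the signal $C_{\rm sc}(s)=\sum_{\rm po}\mathcal A_{\rm po}\delta(s-s_{\rm po})$. Hats denote the same quantities built from $\hat G_e$.

**Theorem 2.** Under the assumptions of Theorem 1 the following hold.

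(a) If $\varphi$ is supported in $[0,s_{\max}]$ and $|\varphi|,|\varphi'|\le W$, then

$$\Big|\int\varphi\,(\hat C_{\rm sc}-C_{\rm sc})\,ds\Big|\le We^{Cs_{\max}-cK}.$$

(b) In any fixed horizontal strip, $|\hat T_L(w)-T_L(w)|\le(1+|w|)e^{CL-cK}$.

(c) $\hat T_L(w)$ can be evaluated to accuracy $\varepsilon$ in time polynomial in $K$, $L$, $|w|$, and $\log(1/\varepsilon)$, without enumerating orbits.

(d) $Z=D_0D_3/(D_1D_2)$ with entire functions $D_j$, and likewise for $\hat Z$. On every bounded region $|\hat D_j-D_j|\le Ce^{-cK}$, and the zeros of $\hat D_j$ converge to those of $D_j$ exponentially in $K$. Here the constants depend on the region.

Part (a), together with $N=O(K^2)$, proves Eq. (1).

*Proof.* There are at most $e^{CL}$ orbits of length $L$, and both $s_p$ and $\hat s_p$ lie between $cL$ and $CL$. The stability factor is a Lipschitz function of $\log|\Lambda_p|$, since $|\Lambda_p|$ is bounded away from 1. Inserting (9) term by term proves (a) and (b).

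For (c) and (d) we include the slope $v$ as a variable, following Cvitanović, Vattay, and Wirzba [19]. To each window attach the torus $|x|=|y|=r_1$, $|v|=1$, with normalized measure. For $j=0,\dots,3$ define an operator $\mathcal L_j$ on these tori by the edge kernels

$$\frac{\sigma_e\,e^{\mathrm iw(G-xy)}\,(\pm g)^{1/2}g^j\,(1-G_{11}v)\;y\,x'v'}{(y-G_1)(x'-G_2)(v'-G_{22}-G_{12}gv)} . \tag{11}$$

Here $G=G_e(x,y')$ and $g=G_{12}/(1-G_{11}v)$. The sign and the root are chosen to give $|g|^{1/2}$ at real arguments. By (4), the kernels are holomorphic in a fixed neighborhood of the tori.

We use the standard residue formula [10]. If a holomorphic map $\mathcal T$ sends a closed polydisk in $\mathbb C^n$ into its interior and has fixed point $u_*$, then for holomorphic $\Psi$

$$\frac1{(2\pi\mathrm i)^n}\oint\frac{\Psi(u)\,d^nu}{\prod_i[u_i-\mathcal T_i(u)]}=\frac{\Psi(u_*)}{\det[1-D\mathcal T(u_*)]} .$$

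Apply it to each closed path in $\operatorname{tr}\mathcal L_j^L$, with $\mathcal T$ given by (5). The Jacobian is block triangular, and the $v$ block has determinant $1-\Lambda_p^{-2}$.

In the $(x,y)$ block substitute $\delta x_t=\xi_t+v_t\delta y_t$. The row belonging to $y_t$ becomes

$$(1-G_{11}v_t)(\delta y_t-g_t\delta y_{t+1})-G_{11}\xi_t .$$

Adding $g_tv_t$ times this row to the row belonging to $x_{t+1}$ gives $\xi_{t+1}-g_t\xi_t$. The block therefore has determinant $(1-\Lambda_p^{-1})^2\prod_t(1-G_{11}v_t)$, and

$$\operatorname{tr}\mathcal L_j^L=\sum_p\frac{\sigma_pe^{\mathrm iws_p}|\Lambda_p|^{-1/2}\Lambda_p^{-j}}{(1-\Lambda_p^{-1})^2(1-\Lambda_p^{-2})}.$$

Now $|2-\Lambda-\Lambda^{-1}|=|\Lambda|(1-\Lambda^{-1})^2$ and $(1-\Lambda^{-1})(1-\Lambda^{-2})=1-\Lambda^{-1}-\Lambda^{-2}+\Lambda^{-3}$. It follows that

$$T_L=\operatorname{tr}\big(\mathcal L_0^L-\mathcal L_1^L-\mathcal L_2^L+\mathcal L_3^L\big). \tag{12}$$

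The same identity holds with hats.

Replace the $3L$ circle integrals in (12), one at a time, by the $n$-point trapezoidal rule. By analyticity the total error is at most $e^{CL(1+|w|)-cn}$. What remains are traces of $L$th powers of matrices of size $O(n^3)$. Taking $n=O(L(1+|w|)+\log(1/\varepsilon))$ proves (c).

The kernels are smooth, so the operators are of trace class and $D_j=\det(1-\mathcal L_j)$ is entire in $w$. Equation (12) gives the factorization of $Z$. The trace norm is bounded by a finite number of derivatives of the kernel, so (10) gives $\|\hat{\mathcal L}_j-\mathcal L_j\|_1\le Ce^{-cK}$ for bounded $w$. Fredholm determinants are Lipschitz on bounded sets in trace norm, which proves the estimate in (d). Since $D_j\to1$ as $\operatorname{Im}w\to\infty$, its zeros are isolated, and Rouché's theorem completes the proof. ∎

### C. Optimality

Consider the linear ternary horseshoe generated by

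$$G_a(x,y')=1+\tfrac1{10}xy'+\tfrac a2(x+y'),\qquad a\in\{0,\pm1\}.$$

Theorem 1 gives the error $O(Le^{-c\sqrt N})$ with a single list throughout a neighborhood of this system. No list does essentially better, even with exact data that include the stabilities.

**Theorem 3.** Fix any neighborhood of this horseshoe, in the supremum norm of the $G_a$ on the bidisk of radius 2. For large $N$ and any list of $N$ periodic orbits, the neighborhood contains two systems with identical $s_p$ and $\Lambda_p$ on the list, whose actions differ by at least $e^{-C\sqrt N}$ on some orbit of length $O(\sqrt N)$.

*Proof.* Let $n=2^l$ be the least power of two with $n^2>2N$. Add to $G_{+1}$ a real polynomial $P$ of degree less than $n$ in each variable and of norm $\eta$. These polynomials form a sphere of dimension $n^2-1\ge2N$. For small $\eta$ the $2N$ data depend continuously on $P$. By the Borsuk–Ulam theorem, some pair $\pm P$ gives identical data.

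Consider the words $u{+}v\,0^j$ with $u,v\in\{0,-\}^l$. At the single symbol $+$, the unperturbed orbit has $(x,y')=(x_u,y_v)+O(10^{-j})$. Here $x_u=\frac12\sum_{i=1}^l10^{1-i}u_{-i}$, with $u_{-i}$ the $i$th symbol from the right, and $y_v$ is defined in the same way from the left.

For each $u$ there are $2^{l-i}$ words $u'$ that first differ from it at depth $i$, and they satisfy $|x_u-x_{u'}|\ge10^{-i}$. Hence $\prod_{u'\ne u}|x_u-x_{u'}|\ge10^{-2n}$. The Lagrange polynomials of these nodes are thus bounded by $300^n$ on $|x|\le2$. The same holds for the $y_v$, so some pair $u,v$ has

$$|P(x_u,y_v)|\ge\eta/\Xi,\qquad\Xi=n^2\,300^{2n}.$$

Along the family $G_{+1}+tP$, $-1\le t\le1$, orbits move by $O(\eta)$ uniformly in their length. By stationarity of the action, $ds/dt$ is the value of $P$ at the symbol $+$. The two actions therefore differ by

$$2P(x_u,y_v)+O(\eta^2)+O(\eta\,10^{-j}).$$

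Choose $\eta=c/\Xi$ with $c$ small, and $j=O(n)$ with $10^{-j}\le\eta$. The difference is then at least $\eta/\Xi=e^{-O(n)}$ in modulus, and $n=O(\sqrt N)$. Since $\eta\to0$, both systems lie in the given neighborhood for large $N$. ∎

### D. Discussion

The full periodic-orbit set up to $s_{\max}$ has at least $e^{cs_{\max}}$ members for large $s_{\max}$. The data set is therefore reduced by a factor of at least $e^{cs_{\max}}/(Cs_{\max}^2)$, with a proved error bound. The total number of symbols and of digits in the input is polynomial as well.

The results hold unconditionally for non-eclipsing disks, and for the sets $\Omega_R$ of the diamagnetic hydrogen atom at high $\tilde E$. At the value $\tilde E=0.5$ used in Ref. [4], property (H) for $\Omega_R$ rests on numerical evidence [15]. The constants depend on $R$, and we have no bound that is uniform over the marginally stable excursions along the field axis.

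The estimates are asymptotic. The number of windows may be large, and the reference actions require multiple-precision arithmetic. We do not claim a shorter running time at the signal length $s_{\max}/2\pi=20$ of Ref. [4]. All errors are measured against the exact semiclassical sum, so corrections of higher order in $\hbar$ are not addressed.

## V. Conclusion

For analytic hyperbolic systems with two degrees of freedom and a finite grammar, exponential proliferation does not force an exponentially large periodic-orbit input. The actions of $O(K^2)$ explicitly coded orbits fix all actions and stability exponents to within $O(e^{-cK})$ per symbol, and this count is optimal for lists chosen in advance. The trace formula up to a given length can then be summed in polynomial time.

Three problems remain open: to control the limit $R\to\infty$ for the hydrogen atom, to reach the same rate with shorter and better conditioned reference orbits, and to treat more degrees of freedom, where convergent normal forms are generally unavailable.
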